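\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Short Proof of For-all Sparse Recovery\\ in Near-Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In for-all $\ell_1/\ell_1$ sparse recovery, one matrix $\Phi$ must serve every signal $x\in\R^N$: from $\Phi x$, a decoder has to approximate $x$ in $\ell_1$ to within $1+\epsilon$ times the error of the best $k$-sparse vector. Gilbert, Li, Porat and Strauss achieved this with $O(\epsilon^{-2}k\log N)$ measurements and decoding time $k^{1+\beta}\poly(\log N,1/\epsilon)$ when $\epsilon=O((\log k/\log N)^\gamma)$, and with more measurements otherwise. Here $\beta,\gamma>0$ are arbitrary constants.

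We give a short proof of their theorem, which also removes the condition on $\epsilon$. We keep their two-layer hashing and their pointers between buckets. The hashing is analysed with one union bound and a sampling argument. The pointers are decoded by a small semidefinite program, which is analysed by comparing its solution with one other feasible point. Neither list-decodable codes nor a graph clustering theorem is needed.
\end{abstract}

\section{Introduction}

Sparse recovery asks for a few linear measurements of a long vector from which its large entries can be found quickly. For $x\in\R^N$, let $x_{[k]}$ retain the $k$ entries of largest magnitude, and write $\sigma_k(x)=\|x-x_{[k]}\|_1$. In the \emph{for-all $\ell_1/\ell_1$ problem} we want a matrix $\Phi$ and a decoder $\mathcal D$ such that
\begin{equation}\label{eq:goal}
\|x-\mathcal D(\Phi x)\|_1\le(1+\epsilon)\,\sigma_k(x)\qquad\text{for every }x\in\R^N .
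\end{equation}

Hashing the coordinates into buckets solves the problem with $O(\epsilon^{-2}k\log N)$ measurements, if the decoder has time to estimate all $N$ coordinates. A faster decoder must read the positions of the large entries, the \emph{heavy hitters}, from the measurements. Writing a whole position into each bucket costs another factor of $\log N$. So each position is cut into pieces that are stored in different buckets, and the difficulty is to tell which pieces belong together when some of them are corrupted.

\begin{table}[h]
\centering\small
\caption{For-all $\ell_1/\ell_1$ schemes. Constant factors are omitted, and so are factors of $\poly(\log N,1/\epsilon)$ in the time. The constants $\alpha,\beta,\gamma>0$ are arbitrary.}
\label{tab:previous}
\smallskip
\begin{tabular}{|c|c|c|c|}
\hline
Paper & Measurements & Decode time & Identification\\
\hline
\cite{IR08} & $\epsilon^{-2}k\log(N/k)$ & $N$ & exhaustive\\
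\cite{PS12} & $\epsilon^{-3}k\log(N/k)$ & $k^{1-\alpha}N^{\alpha}$ & look-up tables\\
\cite{GLPS17} & $\bigl(\epsilon^{-2}+\epsilon^{-1}(\log_k N)^{\gamma}\bigr)k\log N$ & $k^{1+\beta}$ & Parvaresh--Vardy codes\\
\cite{LN18} & $\epsilon^{-2}k\log N$ & $k^{3}$ & clustering of \cite{LNNT16}\\
\hline
This paper & $\epsilon^{-2}k\log N$ & $k^{1+\beta}$ & Lemma~\ref{lem:link}\\
\hline
\end{tabular}
\end{table}

\paragraph{Related work.}
Table~\ref{tab:previous} lists the closest results. Porat and Strauss~\cite{PS12} obtained sublinear time by hashing in two layers and iterating a \emph{weak system}, which halves the number of missing heavy hitters. Gilbert, Li, Porat and Strauss~\cite{GLPS17} attached to each piece of a position a few pointers to other pieces, following the edges of an expander. Their decoder follows the pointers to logarithmic depth. A theorem of Upfal shows that it meets many correct pieces, and Parvaresh--Vardy list decoding separates these from the wrong ones. The rate of that code is the source of the extra term in their bound.

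Larsen, Nelson, Nguyen and Thorup~\cite{LNNT16}, working on randomized heavy hitters, kept only the pointers that are reciprocated. They showed that an ordinary code then suffices, given a \emph{cluster-preserving clustering} of the resulting graph, which they compute by recursive spectral partitioning and local search. Li and Nakos~\cite{LN18} put this clustering theorem on top of the hashing lemmas of~\cite{GLPS17}. This removes the extra term, with a decoding time cubic in $k$.

\paragraph{Our results.}
We prove the following.

\begin{theorem}[Main Theorem]\label{thm:main}
Fix $\beta>0$. For all $N\ge2$, $1\le k\le N$ and $0<\epsilon\le1$, there are a $0/1$ matrix $\Phi$ with $O(\epsilon^{-2}k\log N)$ rows and a deterministic decoder $\mathcal D$ that satisfy~\eqref{eq:goal}. The decoder takes time $O(k^{1+\beta}\poly(\log N,1/\epsilon))$. If $k\le\log^{O(1)}N$, it takes time $O(k\poly(\log N,1/\epsilon))$.
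\end{theorem}

This contains the main theorem of~\cite{GLPS17} for every $\gamma$, and it does not need the hypothesis $N=\Omega(\max\{k^2,k/\epsilon^2\})$ made there. As in that paper, $\Phi$ comes from the probabilistic method, arithmetic on measurements has unit cost, and the decoder may evaluate the hash functions that define $\Phi$ (see also Remark~\ref{rem:space}).

\paragraph{Overview of Techniques.}
The measurements have the form used in~\cite{GLPS17,LN18}, and the outer iteration is that of~\cite{PS12,GLPS17}. We replace the two long parts of the earlier proofs.

The first is the analysis of the hashing. In~\cite{GLPS17} it consists of four probabilistic lemmas, on expansion and isolation for one and two layers, followed by a decomposition of the tail of $x$ into blocks. We use a single isolation property of sets. To pass from sets to signals, we sample a set with probabilities proportional to $|x_j|$, capped at $1$. Noise in a bucket then turns into a collision with that set.

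The second is the reassembly of the pieces. Each heavy hitter leaves most of a copy of the expander in the graph of reciprocated pointers. In each ball of logarithmic radius, we assign unit vectors to the nodes so that adjacent nodes are as correlated as possible, subject to an upper bound on the eigenvalues of the Gram matrix. Few edges leave a copy, so one could always give the whole copy a fresh common vector at little cost. The optimum must do about as well on the copy, and expansion then forces its vectors to be nearly equal. The eigenvalue bound leaves almost no room for other vectors in that direction. Hence one row of the Gram matrix is close to the indicator of the copy.

\paragraph{Our contributions.}
What we add is the program~\eqref{eq:sdp} with its local use, and the shorter analysis of the hashing. The ideas behind them have precedents.
\begin{itemize}
\item Giving a planted set a fresh common vector is how McKenzie, Mehta and Trevisan~\cite{MMT20} analyse a ``crude SDP'' for independent sets, following Kolla, Makarychev and Makarychev~\cite{KMM11}. The step from edges to all pairs is the one used for unique games on expanders~\cite{AKKSTV08}.
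\item Guruswami and Indyk~\cite{GI03} reassembled codewords along an expander by spectral methods. Dinur et al.~\cite{DHKLT19} did so by repeated calls to a unique games algorithm.
\item The ball growing in Lemma~\ref{lem:link} is standard~\cite{Awe85}. Our isolation property is a form of error-tolerant list-disjunctness~\cite{Che13,INR10}, and the sampling step is in the spirit of Maurey's empirical method.
\end{itemize}
None of these works is used as a black box. The proof quotes three classical facts: good binary codes exist, constant-degree expanders exist, and semidefinite programs can be solved in polynomial time.

\paragraph{Paper Organization.}
Section~\ref{sec:prelim} states these facts and the isolation lemma, whose proof is in the Appendix. Section~\ref{sec:weak} builds a weak system from a list of candidates, and Section~\ref{sec:id} produces the list. Section~\ref{sec:top} proves Theorem~\ref{thm:main}, and Section~\ref{sec:closing} discusses what the argument leaves open.

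\section{Preliminaries}\label{sec:prelim}

Logarithms are binary unless a base is shown. We write $\Id$ for the identity matrix, $J$ for the all-ones matrix, and $\ip AX=\sum_{u,v}A_{uv}X_{uv}$. The relation $X\preceq Y$ means that $Y-X$ is positive semidefinite.

\subsection{Codes, expander graphs and semidefinite programs}

\begin{theorem}[\cite{Jus72}]\label{thm:code}
There is a rational constant $\rho\in(0,1/2)$ such that, for all integers $n\ge1$ and $n'\ge n/\rho$, some code $\{0,1\}^n\to\{0,1\}^{n'}$ can be encoded, and decoded from up to $\rho n'$ bit errors, in time $\poly(n')$.
\end{theorem}

The lengths that are missing from Justesen's family are obtained by padding with zeros. When there are too many errors, the decoder may return any message. Throughout the paper,
\[
\delta=\rho/100 .
\]

\begin{theorem}[{\cite{GG81}; see \cite[Section 8]{HLW06}}]\label{thm:expander}
For every perfect square $D$ there is an explicit $8$-regular multigraph on $D$ vertices whose adjacency matrix $G$ has second largest eigenvalue at most $5\sqrt2<8$.
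\end{theorem}

Let $M$ be a large enough constant power of $(\Id+G/8)/2$. Then $M$ is a symmetric stochastic $D\times D$ matrix, and
\begin{equation}\label{eq:expander}
M\preceq J/D+\delta\,\Id .
\end{equation}
Call $r,r'\in[D]$ \emph{neighbours} if $M_{rr'}>0$, where $r=r'$ is allowed. Each $r$ has at most $\Delta$ neighbours, for an absolute constant $\Delta$.

\begin{theorem}[{\cite{GLS81}; see \cite[Theorem 1.1]{dKV16}}]\label{thm:sdp}
Let $\mathcal F$ be the set of positive semidefinite matrices in an affine space given by rational equations. Suppose we are given a rational $X_0\in\mathcal F$ and positive rationals $r_0,r_1$ such that, within the affine space, $\mathcal F$ contains the Frobenius ball of radius $r_0$ about $X_0$ and lies in the ball of radius $r_1$. Then, for a rational matrix $A$ and a rational $\xi>0$, one can find in polynomial time a rational $X\in\mathcal F$ with $\ip AX\ge\max_{Y\in\mathcal F}\ip AY-\xi$.
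\end{theorem}

\subsection{Hashing schemes}

\begin{definition}[two-layer hashing scheme]
A \emph{$(B,D,R,d)$ scheme} consists of maps $g_r:[N]\to[B]$ and $h_{r,t}:[B]\to[R]$, for $r\in[D]$ and $t\in[d]$. We call $r$ a \emph{repetition} and write $f_{r,t}=h_{r,t}\circ g_r$.
\end{definition}

\begin{definition}[isolation property]
Let $S\subseteq T\subseteq[N]$. A triple $(i,r,t)\in S\times[D]\times[d]$ \emph{collides} if $f_{r,t}(i)=f_{r,t}(j)$ for some $j\in T\setminus\{i\}$. The scheme is \emph{$(q,L)$-isolating} if at most $\frac14\rho\delta\,qDd$ triples collide whenever $|S|=q$ and $|T|\le L$.
\end{definition}

\begin{lemma}[Isolation]\label{lem:iso}
Let $0<\beta\le1$, and let $C$ be large enough in terms of $\beta$. For $N\ge2$ and $1\le q\le L$, a $(q,L)$-isolating $(B,D,R,d)$ scheme exists whenever
\[
B\ge CL^{1+\beta},\qquad D\ge C\,\frac Lq\,\frac{\log N}{\log B},\qquad R\ge CL,\qquad d\ge\log B .
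\]
\end{lemma}

\section{Weak Recovery System}\label{sec:weak}

Fix a scheme and a signal $x$. The \emph{bucket sums} and the \emph{noise} seen by an index $i$ are
\[
y_{r,t}(c)=\sum_{j:\ f_{r,t}(j)=c}x_j,
\qquad
\nu_{r,t}(i)=\sum_{j\ne i:\ f_{r,t}(j)=f_{r,t}(i)}|x_j| .
\]

\begin{definition}
An index $i$ is \emph{$\theta$-noisy} if $\nu_{r,t}(i)\ge\theta$ for more than $\rho\delta Dd$ pairs $(r,t)$. It is \emph{dominant} if it is not $|x_i|$-noisy.
\end{definition}

\paragraph{Algorithm 1 (weak recovery).}
The input is a sparsity $s$, the bucket sums, and a set $I\subseteq[N]$ of candidates. For $i\in I$, let $x'_i$ be the median of $y_{r,t}(f_{r,t}(i))$ over all $(r,t)$. For $i\notin I$, let $x'_i=0$. Return $\widehat x=x'_{[s]}$. This takes time $O(|I|Dd)$.

\begin{theorem}[Weak Recovery]\label{thm:weak}
Let $1\le s\le N$ and $0<\eta\le1$, and suppose that the scheme is $(q,L)$-isolating for $q=\lceil s/4\rceil$ and $L=\lceil13s/\eta\rceil$. If $I$ contains every dominant index, then the output of Algorithm~1 satisfies
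\begin{equation}\label{eq:weak}
\sigma_{\lfloor s/2\rfloor}(x-\widehat x)\le(1+\eta)\,\sigma_s(x).
\end{equation}
\end{theorem}

We first show that few indices are noisy.

\begin{lemma}[Noise]\label{lem:noise}
Let $\theta>0$, $p_j=\min\{1,|x_j|/\theta\}$ and $\mu=\sum_jp_j$. If the scheme is $(q,L)$-isolating and $q+3\mu\le L$, then fewer than $q$ indices are $\theta$-noisy.
\end{lemma}

\begin{proof}
Suppose that $S$ is a set of $q$ noisy indices. Sample each $j\in[N]$ independently with probability $p_j$, and let $T$ be the union of $S$ and the sample. By Markov's inequality, $|T|>L$ with probability at most $1/3$.

More than $\rho\delta\,qDd$ triples $(i,r,t)$ with $i\in S$ have $\nu_{r,t}(i)\ge\theta$. For each of them, the values $p_j$ of the other indices in the bucket add up to at least $1$, so the sample misses all those indices with probability at most $1/e$. Thus, with probability at least $1-1/3-1/e>1/4$, the triple collides and $|T|\le L$. By linearity of expectation, some $T$ with $|T|\le L$ has more than $\frac14\rho\delta\,qDd$ colliding triples. This contradicts isolation.
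\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Take any $\theta>\eta\,\sigma_s(x)/(3s)$. Then $\mu\le s+\sigma_s(x)/\theta\le4s/\eta$, so $q+3\mu\le L$. By Lemma~\ref{lem:noise}, the set $F$ of $\theta$-noisy indices has size at most $q-1<s/4$.

Every $i\notin F$ satisfies $|x'_i-x_i|\le\theta$. If $i\in I$, this holds because more than half of its bucket sums are within $\theta$ of $x_i$. If $i\notin I$, then $i$ is $|x_i|$-noisy but not $\theta$-noisy, so $|x_i|<\theta$, while $x'_i=0$.

Let $H$ and $K$ be the sets of $s$ positions retained in $x_{[s]}$ and $x'_{[s]}$. Fix a bijection $\pi:H\setminus K\to K\setminus H$ and put $E=F\cup\pi^{-1}(F)$, so that $|E|\le\lfloor s/2\rfloor$. For $i\notin E$,
\[
|x_i-\widehat x_i|\le
\begin{cases}
\theta & \text{if } i\in K,\\
|x_{\pi(i)}|+2\theta & \text{if } i\in H\setminus K,\\
|x_i| & \text{if } i\notin H\cup K,
\end{cases}
\]
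where the middle case uses $|x'_i|\le|x'_{\pi(i)}|$. The entries of $x$ that appear on the right lie outside $H$, and each appears at most once. Summing over $i\notin E$ gives $\sigma_{\lfloor s/2\rfloor}(x-\widehat x)\le\sigma_s(x)+3s\theta$. The algorithm does not depend on $\theta$, so we may let $\theta$ decrease to $\eta\,\sigma_s(x)/(3s)$.
\end{proof}

\section{Identification of Heavy Hitters}\label{sec:id}

It remains to find the dominant indices. This part is deterministic and works for every hashing scheme. Let $D\ge4$ be a perfect square, and let $M$ be as in~\eqref{eq:expander}.

\subsection{Linking}

A \emph{node} is a pair $(r,a)\in[D]\times[B]$, thought of as first-layer bucket $a$ of repetition $r$. In a \emph{pointer table}, each node $(r,a)$ points to one node of repetition $r'$, for each neighbour $r'$ of $r$. A word $(a_1,\dots,a_D)\in[B]^D$ is \emph{consistent at $r$} if $(r,a_r)$ points to $(r',a_{r'})$ for every neighbour $r'$ of $r$.

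\begin{lemma}[Linking]\label{lem:link}
Given any pointer table, one can compute in time $B\poly(D,\log B)$ a list of words with the following property. Every word that is consistent at $(1-\delta)D$ or more repetitions differs from some listed word in at most $93\delta D$ positions.
\end{lemma}

\begin{proof}
For nodes $u,v$ in repetitions $r,r'$, let $A_{uv}=M_{rr'}$ if $u$ and $v$ point to each other, and let $A_{uv}=0$ otherwise. The matrix $A$ is symmetric, and each row has at most $\Delta$ nonzero entries, with sum at most $1$. We regard it as a weighted graph. A set as a subscript denotes a principal submatrix, and $A(P,Q)=\sum_{u\in P,v\in Q}A_{uv}$.

\medskip\noindent\textbf{Algorithm 2 (linking).}
Let $\ell=\lceil\log_{1+\delta}D\rceil$. For each node, let $Z$ be the set of nodes within $\ell$ edges of it, and solve the following program over symmetric $Z\times Z$ matrices, to additive error $\delta D$:
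\begin{equation}\label{eq:sdp}
\text{maximize }\ip{A_Z}{X}\quad\text{subject to}\quad 0\preceq X\preceq D\,\Id,\qquad X_{uu}=1\ \ (u\in Z).
\end{equation}
Then list one word for each $u\in Z$. In each repetition, this word takes the node $v\in Z$ with the largest $X_{uv}$, or any node if $Z$ misses that repetition.

\medskip\noindent\textbf{Runtime.}
There are $BD$ balls, each of size at most $(\Delta+1)^\ell=D^{O(1)}$. Theorem~\ref{thm:sdp} applies to the block-diagonal variable $X\oplus(D\,\Id-X)$, with the centre given by $X=\Id$ and with radii $1$ and $2|Z|$. So each program takes time $\poly(D)$.

\medskip
For correctness, fix a word $(a_r)$ as in the statement. Let $W_0$ be the set of nodes $(r,a_r)$ such that the word is consistent at $r$. For every $W\subseteq W_0$, the matrix $A_W$ is a principal submatrix of $M$. Hence, by~\eqref{eq:expander}, every positive semidefinite $W\times W$ matrix $Y$ with unit diagonal satisfies
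\begin{equation}\label{eq:global}
\frac1D\sum_{u,v\in W}Y_{uv}\ \ge\ \ip{A_W}{Y}-\delta D .
\end{equation}
If also $|W|\ge(1-\alpha)D$, then
\begin{equation}\label{eq:cut}
A(W,W)\ge|W|-\alpha D\ge(1-2\alpha)D
\qquad\text{and}\qquad
A(W,W^c)\le\alpha D .
\end{equation}
Indeed, the rows of $M$ that correspond to $W$ have total weight $|W|$, and the omitted columns have total weight at most $\alpha D$. The second bound follows from $A(W,W)+A(W,W^c)\le|W|$.

\medskip\noindent\textbf{Step 1: some ball contains most of $W_0$.}
We partition $W_0$ by removing one part at a time. Pick a remaining node, and let $P_j$ be the ball of radius $j$ about it in the graph induced on the remaining nodes of $W_0$. Remove $P_j$ for the first $j\ge0$ with $|P_{j+1}|\le(1+\delta)|P_j|$. Since $(1+\delta)^j\le|P_j|\le D$, we have $j\le\ell$. The weight between $P_j$ and the nodes that still remain is at most $|P_{j+1}\setminus P_j|\le\delta|P_j|$.

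Let $Y_{uv}$ be $1$ if $u$ and $v$ are in the same part, and $0$ otherwise. Then $Y\succeq0$, and $\ip{A_{W_0}}{Y}\ge A(W_0,W_0)-2\delta D\ge(1-4\delta)D$ by~\eqref{eq:cut}. So by~\eqref{eq:global}, the largest part $W$ has
\[
|W|\ \ge\ \frac1D\sum_{\text{parts }P}|P|^2\ \ge\ (1-5\delta)D .
\]
This part lies in one of the balls $Z$ of Algorithm~2. Let $X$ be the solution computed for that ball.

\medskip\noindent\textbf{Step 2: some row of $X$ is close to the indicator of $W$.}
The block-diagonal matrix $J_W\oplus X_{Z\setminus W}$ is feasible for~\eqref{eq:sdp}, because $|W|\le D$. Compare its value with that of $X$. The terms within $Z\setminus W$ cancel, and all entries of $X$ lie in $[-1,1]$. Using~\eqref{eq:cut} with $\alpha=5\delta$, we get
\[
\ip{A_W}{X_W}\ \ge\ A(W,W)-2A(W,W^c)-\delta D\ \ge\ (1-21\delta)D .
\]
By~\eqref{eq:global} and averaging, some $u\in W$ has $\sum_{v\in W}X_{uv}\ge(1-22\delta)D$. Let $z$ be row $u$ of $X$. From $0\preceq X\preceq D\,\Id$ we get $X^2\preceq DX$, so $\|z\|_2^2=(X^2)_{uu}\le D$. Therefore
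\begin{equation}\label{eq:close}
\|z-\mathbf 1_W\|_2^2\ \le\ D-2(1-22\delta)D+D\ =\ 44\delta D .
\end{equation}

\medskip\noindent\textbf{Step 3: rounding.}
Consider the word listed for $u$. Suppose that a repetition contains a node $w\in W$, but the word takes a different node $v$ there. Then $v\notin W$ and $z_v\ge z_w$, so these two nodes contribute $z_v^2+(1-z_w)^2\ge1/2$ to~\eqref{eq:close}. This happens in at most $88\delta D$ repetitions. At most $5\delta D$ repetitions contain no node of $W$, and in all others the listed word agrees with $(a_r)$.
\end{proof}

\subsection{Expander Encoding}

\paragraph{Parameters.}
Take any $(B,D,R,d)$ scheme in which $D\ge4$ is a perfect square and, for an integer $b$,
\begin{equation}\label{eq:params}
B=2^b,\qquad Db\ge\lceil\log N\rceil/\rho,\qquad d\ge(\Delta+1)b/\rho .
\end{equation}

\paragraph{Encoding.}
Use Theorem~\ref{thm:code} to encode each $i\in[N]$ into $Db$ bits, and cut the codeword into $D$ \emph{pieces} of $b$ bits. The \emph{message} $m_{i,r}$ consists of the $r$-th piece and the values $g_{r'}(i)$ for all neighbours $r'$ of $r$. It has at most $(\Delta+1)b$ bits, so Theorem~\ref{thm:code} encodes it into a string $w_{i,r}\in\{0,1\}^d$. The measurements split each bucket sum in two:
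\[
y^{\,e}_{r,t}(c)=\sum_{j:\ f_{r,t}(j)=c,\ w_{j,r}(t)=e}x_j
\qquad\bigl(r\in[D],\ t\in[d],\ c\in[R],\ e\in\{0,1\}\bigr).
\]
This is a $0/1$ matrix with $2RDd$ rows. The nonzero entries of a column can be listed in time $\poly(D,d)$, and the bucket sums are $y=y^0+y^1$.

\paragraph{Decoding.}
\begin{enumerate}
\item For each node $(r,a)$, form the $d$-bit string whose $t$-th bit is an $e$ that maximizes $|y^{\,e}_{r,t}(h_{r,t}(a))|$. Decode it to a message. Every node now holds a piece and a set of pointers.
\item Apply Lemma~\ref{lem:link} to this pointer table.
\item For each listed word $(a_r)$, concatenate the pieces held by the nodes $(r,a_r)$ and decode the result. Let $I$ be the set of indices in $[N]$ so obtained.
\end{enumerate}

\paragraph{Guarantee.}
These steps supply the candidates that Theorem~\ref{thm:weak} needs.

\begin{lemma}[Identification]\label{lem:id}
For every $x$, the set $I$ contains all dominant indices. Its size and the time to compute it are at most $B\poly(D,d)$.
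\end{lemma}

\begin{proof}
Let $i$ be dominant. If $\nu_{r,t}(i)<|x_i|$, then the node $(r,g_r(i))$ reads the correct bit $e=w_{i,r}(t)$, because for $c=f_{r,t}(i)$ we have
\[
|y^{\,e}_{r,t}(c)|-|y^{\,1-e}_{r,t}(c)|\ \ge\ |x_i|-\nu_{r,t}(i)\ >\ 0 .
\]
So the $D$ nodes $(r,g_r(i))$ read at most $\rho\delta Dd$ wrong bits in total, and at most $\delta D$ of them read more than $\rho d$ wrong bits. The others recover $m_{i,r}$, and the word $(g_r(i))_r$ is consistent at their repetitions.

By Lemma~\ref{lem:link}, some listed word differs from $(g_r(i))_r$ in at most $93\delta D$ positions. At most $94\delta D\le\rho D$ of the pieces collected for that word are wrong. This is at most $\rho Db$ wrong bits, so the word decodes to $i$. The bounds on size and time follow from Lemma~\ref{lem:link} and Theorem~\ref{thm:code}, since $b\le d$.
\end{proof}

\section{Toplevel System}\label{sec:top}

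We now choose the parameters and iterate.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\beta\le1$. Let $C\ge2/\rho$ be as in Lemma~\ref{lem:iso}.

\medskip\noindent\textbf{One round.}
Given $1\le s\le N$ and $0<\eta\le1$, put $q=\lceil s/4\rceil$ and $L=\lceil13s/\eta\rceil$. Let $B=2^b$ and $R$ be the least powers of two with $B\ge CL^{1+\beta}$ and $R\ge CL$. Let $d=\lceil(\Delta+1)b/\rho\rceil$, and let $D$ be the least perfect square that is at least $\max\{4,\,C(L/q)(\log N)/b\}$.

These values satisfy~\eqref{eq:params}, and Lemma~\ref{lem:iso} gives a $(q,L)$-isolating scheme. Since $L/q=O(1/\eta)$ and $b=O(\log L)=O(\eta^{-1}\log N)$, we have $Dd=O(\eta^{-1}\log N)$. So the matrix of Section~\ref{sec:id} has $2RDd=O(\eta^{-2}s\log N)$ rows. By Lemma~\ref{lem:id} and Theorem~\ref{thm:weak}, from its measurements of any signal we can compute an $s$-sparse vector satisfying~\eqref{eq:weak}, in time $O(s^{1+\beta}\poly(\log N,1/\eta))$.

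\medskip\noindent\textbf{Iteration.}
For $0\le j\le\lfloor\log k\rfloor$, let $\Phi_j$ be this matrix for
\[
s_j=\lfloor k/2^j\rfloor,\qquad\eta_j=\frac{\epsilon}{4(j+1)^2},
\]
and let $\Phi$ be the stack of the $\Phi_j$. The decoder starts with $\widehat x=0$. In round $j$ it computes $\Phi_j(x-\widehat x)=\Phi_jx-\Phi_j\widehat x$, decodes these measurements, and adds the result to $\widehat x$. Inequality~\eqref{eq:weak} holds for every signal, so it holds for each residual $x-\widehat x$. We have $s_{j+1}=\lfloor s_j/2\rfloor$, and the last round has $s_j=1$. Since $\sigma_0$ is the $\ell_1$ norm, the final $\widehat x$ satisfies
\[
\|x-\widehat x\|_1\le\prod_j(1+\eta_j)\,\sigma_k(x)\le e^{\epsilon/2}\sigma_k(x)\le(1+\epsilon)\,\sigma_k(x).
\]

\medskip\noindent\textbf{Number of Measurements.}
The total is $\sum_jO\bigl((j+1)^42^{-j}\epsilon^{-2}k\log N\bigr)=O(\epsilon^{-2}k\log N)$.

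\medskip\noindent\textbf{Runtime.}
There are $O(\log N)$ rounds, and $1/\eta_j=O(\epsilon^{-1}\log^2N)$ in each. The vector $\widehat x$ always has at most $2k$ nonzero entries, so $\Phi_j\widehat x$ takes time $k\poly(\log N,1/\epsilon)$ to compute. The total is $O(k^{1+\beta}\poly(\log N,1/\epsilon))$. If $k\le\log^{O(1)}N$, the factor $k^\beta$ is absorbed in the polynomial.
\end{proof}

\begin{remark}\label{rem:space}
The decoder never inverts a hash function, and it needs no table of size $N$. For each pair $(S,T)$, the proof of Lemma~\ref{lem:iso} looks at each hash function in at most $L$ points, so $L$-wise independence is enough. One can therefore use truncated random polynomials of degree less than $L$ over a binary field with at least $\max\{N,B,R\}$ elements. Then $\Phi$ is described by $k\poly(\log N,1/\epsilon)$ bits. The decoder evaluates each function on a constant number of batches of points, so fast multipoint evaluation preserves the time bound.
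\end{remark}

\section{Discussions and Open Problems}\label{sec:closing}

\paragraph{Dependence on $k$.}
The factor $k^\beta$ arises only from visiting all $B\approx L^{1+\beta}$ first-layer buckets. We take $B$ this large because a pointer has $\log B$ bits, while a collision in the first layer gains only $\log(B/L)$ bits in the union bound, and the two must be comparable. The argument does not give time $k\poly(\log N,1/\epsilon)$ for all $k$ with the same number of measurements.

\paragraph{The polynomial factor.}
The degree of $\poly(\log N,1/\epsilon)$ is an absolute constant, but it is large, because the balls in Algorithm~2 may have $(\Delta+1)^\ell$ nodes. We have not tried to reduce it. It would be interesting to prove Lemma~\ref{lem:link} just as briefly with a running time nearly linear in $BD$.

\appendix
\section{Proof of Lemma~\ref{lem:iso}}

\begin{proof}
Choose all the maps independently and uniformly at random. Fix $S\subseteq T$ with $|S|=q$ and $|T|\le L$, and let $\alpha=\rho\delta/16$. We use two observations.
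\begin{enumerate}
\item[(i)] Suppose that each of at most $n$ successive trials succeeds with probability at most $p\le1$, given the past. Then $\alpha n$ or more succeed with probability at most $(2p^\alpha)^n$, by a union bound over sets of trials.
\item[(ii)] Reveal a map on a set of points one point at a time, with some \emph{marked} points last. Call a marked point a \emph{repeat} if its value has already appeared. Then the number of marked points that share their value with another point is at most twice the number of repeats. Indeed, a shared value taken by $c\ge1$ marked points produces at least $\max\{1,c-1\}\ge c/2$ repeats.
\end{enumerate}

\noindent\textbf{First layer.}
Reveal each $g_r$ on $T$, with $S$ marked. Each of the $qD$ trials is a repeat with probability at most $p=L/B\le B^{-\beta/2}$. As $B\ge C$ is large, $2p^\alpha\le B^{-\alpha\beta/4}$. By~(i), there are fewer than $\alpha qD$ repeats, except with probability
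\[
B^{-\alpha\beta qD/4}\le N^{-\alpha\beta CL/4}\le N^{-4L}.
\]
Let $S_r$ be the set of $i\in S$ with $g_r(i)\notin g_r(T\setminus\{i\})$. Outside the exceptional event, (ii) shows that at most $2\alpha qDd$ triples $(i,r,t)$ have $i\in S\setminus S_r$.

\medskip\noindent\textbf{Second layer.}
Condition on all the $g_r$. Reveal each $h_{r,t}$ on $g_r(T)$, with $g_r(S_r)$ marked. There are at most $qDd$ trials, and each is a repeat with probability at most $p=L/R\le1/C$. For large $C$ we have $2p^\alpha\le1/2$. By~(i), there are fewer than $\alpha qDd$ repeats, except with probability
\[
2^{-qDd}\le N^{-CL}\le N^{-4L}.
\]
Outside this event, (ii) shows that at most $2\alpha qDd$ triples with $i\in S_r$ collide.

\medskip
Hence at most $4\alpha qDd=\frac14\rho\delta\,qDd$ triples collide, except with probability $2N^{-4L}$. There are at most $N^{2L}$ pairs $(S,T)$, so the scheme is $(q,L)$-isolating with probability at least $1-2N^{-2L}>0$.
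\end{proof}

\end{document}
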